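\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title[Almost reverse lexicographic ideals, degree by degree]
      {Almost reverse lexicographic ideals, degree by degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that a sequence is the Hilbert function of the quotient by an almost reverse lexicographic ideal exactly when it is unimodal at each tail, and that all Fr\"oberg sequences have this property. A telescoping inequality replaces the construction by induction on the number of variables. The statement on Fr\"oberg sequences then follows from the commutation of two difference operators.
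\end{abstract}

\maketitle

\section{\sc Introduction}

Macaulay \cite{Ma} described the Hilbert functions of the graded quotients of $R=k[x_1,\ldots,x_n]$ by means of ideals that are built one degree at a time, always adding the lexicographically largest monomials available. With the degree reverse lexicographic order, the same rule produces the almost reverse lexicographic ideals. Much of the interest in them comes from a conjecture made by Fr\"oberg \cite{Fr} in 1985.

\begin{Conj}[Fr\"oberg]
The quotient of $R$ by generic forms of degrees $d_1,\ldots,d_m$ has Hilbert series
\begin{equation}\label{Eqn:Froberg}
   \left|\frac{(1-z^{d_1})\cdots(1-z^{d_m})}{(1-z)^n}\right|,
\end{equation}
where the bars replace the first nonpositive coefficient, and all later ones, by zero.
\end{Conj}

Moreno-Soc\'{\i}as \cite{MS} conjectured that the ideal of such forms has an almost reverse lexicographic initial ideal. The two conjectures can both hold only if some almost reverse lexicographic ideal gives the series \eqref{Eqn:Froberg}. This leads one to ask which Hilbert functions these ideals give.

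Harima and Wachi \cite{HW} answered the question for Artinian quotients in their study of Lefschetz properties. Park \cite[Theorem 3.9 and Corollary 3.10]{Pk} proved that in general the answer is the class of sequences that are unimodal at each tail, and showed that \eqref{Eqn:Froberg} always lies in this class \cite[Proposition 4.6]{Pk}. Pardue \cite[Theorems 4 and 5, Corollary 6]{Pd} also gave a complete characterization; we rely on the account of that work in \cite{BC}. Bertone and Cioffi \cite{BC} found another construction for the Hilbert functions of complete intersections. Recently Trung \cite{Tr} revisited the Artinian construction and observed that it suffices to test a single iterated difference of the sequence \cite[Proposition 2.5]{Tr}.

The constructions in \cite{BC,HW,Pk,Tr} use induction on the number of variables. An ideal in $n-1$ variables is extended to $n$ variables, and the structure and Hilbert function of the extension must then be checked. We work in $R$ throughout and simply follow Macaulay's rule, whose output is almost reverse lexicographic by definition. The rule is well known in this setting. It shows that the Hilbert function determines the ideal \cite{HW,KY}, and Sakata and Takagi \cite{ST} use it to compute the ideal, with existence supplied by assuming the conjecture of Moreno-Soc\'{\i}as. To make it an existence proof, one must show that it never runs out of monomials. Our main observation is that this follows by adding $n$ instances of the inequality $a\le b+\max\{0,a-b\}$. We need no description of the minimal generators, no extension step, and no distinction of cases by Krull dimension. The theorems are those of the authors above, and what we offer is the proof.

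Section 2 contains the one lemma on ideals that we need. In Section 3 we prove the criterion, and in Section 4 we apply it to Fr\"oberg sequences. None of the cited results is used in the proofs.

\section{\sc Minimal Generators and Standard Monomials}

Let $k$ be any field and $R=k[x_1,\ldots,x_n]$ with $n\ge1$. For monomials of equal degree, $x^\alpha>x^\beta$ means that the last nonzero entry of $\alpha-\beta$ is negative.

\begin{Defn}
A proper monomial ideal $I$ of $R$, possibly zero, is \emph{almost reverse lexicographic} if, along with each minimal monomial generator $N$, it contains all monomials $M>N$ of the same degree.
\end{Defn}

Fix such an ideal $I$. For $0\le j\le n$, let $B^j_d$ be the set of monomials of degree $d$ in $x_1,\ldots,x_j$ that lie outside $I$, and let $b^j_d$ be their number. Thus $b^n=(b^n_0,b^n_1,\ldots)$ is the Hilbert function of $R/I$, and $b^0$ is the sequence
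\[
   e=(1,0,0,\ldots).
\]
For $d\ge1$ and $1\le j\le n$, sorting monomials according to divisibility by $x_j$ gives a disjoint union
\begin{equation}\label{Eqn:Split}
   B^j_d=B^{j-1}_d\sqcup\bigl(x_jB^j_{d-1}\setminus I\bigr).
\end{equation}

The next lemma collects familiar facts. Parts (1) and (3) belong to the theory of stable ideals of Eliahou and Kervaire \cite{EK}; see also \cite[Section 1]{BC}. Part (2) is a weak Lefschetz property, as in \cite{HW} and \cite[Corollary 3.5]{Pk}.

\begin{Lem}\label{Lem:Count}
Let $d\ge1$ and $1\le j\le n$.
\begin{enumerate}
\item Each monomial in $x_jB^j_{d-1}\cap I$ is a minimal generator of $I$.
\item $b^{j-1}_d=\max\{0,\,b^j_d-b^j_{d-1}\}$.
\item If $I$ has no minimal generator of degree $d$, then $b^n_d=b^1_{d-1}+\cdots+b^n_{d-1}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $M\in B^j_{d-1}$ and $x_jM=NW$, where $N$ is a minimal generator. Since $M\notin I$, the variable $x_j$ does not divide $W$, so it divides $N$. If $W\ne1$, then $W$ is divisible by some $x_i$ with $i<j$. Now $x_iN/x_j>N$, so $M=(x_iN/x_j)(W/x_i)\in I$, a contradiction.

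(2) If $x_jB^j_{d-1}$ does not meet $I$, then \eqref{Eqn:Split} gives
\begin{equation}\label{Eqn:Pascal}
   b^j_d=b^{j-1}_d+b^j_{d-1},
\end{equation}
and the formula holds. Otherwise $x_jB^j_{d-1}$ contains a minimal generator by (1). Every monomial of degree $d$ in $x_1,\ldots,x_{j-1}$ is greater than this generator, so $b^{j-1}_d=0$. Then \eqref{Eqn:Split} gives $b^j_d\le b^j_{d-1}$, and the formula holds again.

(3) By (1), equation \eqref{Eqn:Pascal} holds for every $j$. Sum over $j$ and use $b^0_d=0$.
\end{proof}

\section{\sc Hilbert Functions}

From now on a \emph{sequence} is a sequence $h=(h_0,h_1,\ldots)$ of nonnegative integers with $h_0=1$, and we put $h_d=0$ for $d<0$. As in \cite{Pk}, $h$ is \emph{induced from} an ideal $I\subset R$ if it is the Hilbert function of $R/I$. Write $a^+=\max\{0,a\}$, and define sequences $\Delta h$ and $h^{(i)}$ by
\[
   (\Delta h)_d=(h_d-h_{d-1})^+,\qquad h^{(i)}=\Delta^ih\quad(i\ge0).
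\]

\begin{Defn}
A sequence $h$ is \emph{unimodal} if, for each $d\ge1$, the inequality $h_d\le h_{d-1}$ implies $h_{d+1}\le h_d$. It is \emph{unimodal at each tail} if $h^{(i)}$ is unimodal for $0\le i<\max\{1,h_1\}$.
\end{Defn}

This agrees with \cite[Definition 3.3]{Pk}. That definition omits the initial values of $i$ for which $h^{(i)}$ is strictly increasing, and for these our condition is vacuous.

Say that a sequence has \emph{no gap} if a zero term in positive degree is followed only by zeros. Then $h$ is unimodal if and only if $\Delta h$ has no gap. The sequences $b^j$ of Section 2 have no gap, because the divisors of a monomial outside $I$ are outside $I$.

\begin{Coro}\label{Cor:Diff}
If $h$ is induced from an almost reverse lexicographic ideal of $R$, then $h^{(i)}=b^{n-i}$ for $0\le i\le n$. In particular, $h^{(i)}$ is unimodal for $0\le i<n$.
\end{Coro}

\begin{proof}
We have $h=b^n$, and Lemma \ref{Lem:Count}(2) says that $\Delta b^j=b^{j-1}$, which has no gap.
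\end{proof}

We can now prove the criterion. The choice $n=\max\{1,h_1\}$ gives the number of variables in \cite[Theorem 3.9]{Pk}.

\begin{Thm}\label{Thm:Main}
For a sequence $h$ and an integer $n\ge1$, the following are equivalent.
\begin{enumerate}
\item $h$ is induced from an almost reverse lexicographic ideal of $k[x_1,\ldots,x_n]$.
\item $h$ is unimodal at each tail and $h_1\le n$.
\item $\Delta^nh=e$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1)$\Rightarrow$(2). Clearly $h_1\le n$, and Corollary \ref{Cor:Diff} gives the rest.

(2)$\Rightarrow$(3). Let $l=\max\{1,h_1\}\le n$. Then $h^{(l)}_1=(h_1-l)^+=0$, and $h^{(l)}$ has no gap because $h^{(l-1)}$ is unimodal. Hence $h^{(l)}=e$. Since $\Delta e=e$, also $h^{(n)}=e$.

(3)$\Rightarrow$(1). For $d\ge1$, add the inequalities
\[
   h^{(i)}_d\le h^{(i)}_{d-1}+h^{(i+1)}_d\qquad(0\le i<n).
\]
Since $h^{(n)}_d=0$, the result is
\begin{equation}\label{Eqn:Slack}
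   t_d:=\Bigl(\sum_{i=0}^{n-1}h^{(i)}_{d-1}\Bigr)-h_d\ \ge\ 0.
\end{equation}

We construct almost reverse lexicographic ideals $0=K_0\subseteq K_1\subseteq\cdots$ such that $K_d$ is generated in degrees at most $d$, and the Hilbert function of $R/K_d$ agrees with $h$ in those degrees. Suppose that $K_{d-1}$ is given, and let $g$ be the Hilbert function of $R/K_{d-1}$. As $g$ and $h$ agree in degrees below $d$, so do $g^{(i)}$ and $h^{(i)}$. By Lemma \ref{Lem:Count}(3) and Corollary \ref{Cor:Diff}, applied to $K_{d-1}$,
\[
   g_d=\sum_{i=0}^{n-1}g^{(i)}_{d-1}=\sum_{i=0}^{n-1}h^{(i)}_{d-1}=h_d+t_d.
\]
So there are $h_d+t_d$ monomials of degree $d$ outside $K_{d-1}$. Adjoin the $t_d$ largest of them to $K_{d-1}$, and call the resulting ideal $K_d$. This leaves $h_d$ monomials in degree $d$ and changes nothing in lower degrees. A monomial of degree $d$ that is greater than a new generator either lies in $K_{d-1}$ or is itself a new generator, so $K_d$ is almost reverse lexicographic.

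Since $R$ is Noetherian, the chain becomes constant, and $h$ is induced from its final ideal.
\end{proof}

The proof is an algorithm for finding the ideal, and \eqref{Eqn:Slack} gives in advance the number of minimal generators of each degree.

\begin{Ex}
Take $n=3$ and $h=(1,3,6,8,9,9,6,5,5,\ldots)$, as in \cite[Example 3.11]{Pk}. Here $h^{(1)}=(1,2,3,2,1,0,\ldots)$, $h^{(2)}=(1,1,1,0,\ldots)$ and $h^{(3)}=e$. Thus $(t_3,\ldots,t_7)=(2,1,1,3,1)$, and the other $t_d$ vanish. In $k[x,y,z]$ the algorithm adjoins, in turn,
\[
   x^3,\ x^2y;\qquad xy^3;\qquad y^5;\qquad y^4z^2,\ xy^2z^3,\ y^3z^3;\qquad x^2z^5.
\]
\end{Ex}

\section{\sc Fr\"oberg Sequences}

We identify a sequence with its generating series.

\begin{Defn}
For integers $n,m\ge0$ and $d_1,\ldots,d_m\ge1$, the \emph{Fr\"oberg sequence} $|n;d_1,\ldots,d_m|$ is the series \eqref{Eqn:Froberg}.
\end{Defn}

For a sequence $g$ and $s\ge1$, define the sequence $\Delta_sg$ by $(\Delta_sg)_d=(g_d-g_{d-s})^+$. Note that $\Delta_se=e$. The following identity takes the place of \cite[Lemma 4.5]{Pk} and of the double induction that follows it there; compare also \cite[Theorem 5]{Pd}.

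\begin{Lem}\label{Lem:Commute}
If $g$ is unimodal, then $\Delta\Delta_sg=\Delta_s\Delta g$.
\end{Lem}

\begin{proof}
In degree $d$ the two sides are
\begin{align*}
   A&=\bigl((g_d-g_{d-s})^+-(g_{d-1}-g_{d-s-1})^+\bigr)^+,\\
   A'&=\bigl((g_d-g_{d-1})^+-(g_{d-s}-g_{d-s-1})^+\bigr)^+.
\end{align*}
Choose $1\le r\le\infty$ such that $g_i\ge g_{i-1}$ for all integers $i<r$ and $g_i\le g_{i-1}$ for all $i\ge r$. If $d<r$, the four inner differences are nonnegative, so $A=A'$. If $d\ge r$, then $A'=0$, and we check that $A=0$. When $d-s\ge r$, this follows from $g_d\le g_{d-s}$. When $d-s<r$, we have $g_d\le g_{d-1}$ and $g_{d-s}\ge g_{d-s-1}$, so $g_d-g_{d-s}\le g_{d-1}-g_{d-s-1}$ and again $A=0$.
\end{proof}

\begin{Prop}\label{Prop:Step}
Let $P=\sum p_dz^d\in\ZZ[[z]]$ have constant term $1$, and let $s\ge1$. If $|P|$ is induced from an almost reverse lexicographic ideal of $R$, then so is $|(1-z^s)P|$.
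\end{Prop}

\begin{proof}
Put $g=|P|$ and $h=\Delta_sg$. The sequences $g^{(0)},\ldots,g^{(n-1)}$ are unimodal and $g^{(n)}=e$, by Corollary \ref{Cor:Diff}. Applying Lemma \ref{Lem:Commute} $n$ times, we get
\[
   \Delta^nh=\Delta^n\Delta_sg=\Delta_s\Delta^ng=\Delta_se=e.
\]
By Theorem \ref{Thm:Main}, $h$ is induced from an almost reverse lexicographic ideal of $R$. In particular it has no gap.

It remains to see that $h=|(1-z^s)P|$ (cf.\ \cite[Lemma 4.3]{Pk}). Set $p_d=0$ for $d<0$, and let $c$ be the least positive index with $h_c=0$, or $\infty$ if there is none. For $0\le d<c$ we have $g_d\ge h_d>0$, so $p_d=g_d$, and hence $p_d-p_{d-s}=h_d>0$. If $c$ is finite, then $g_c=p_c^+$, so $p_c-p_{c-s}\le g_c-g_{c-s}\le0$. Thus $|(1-z^s)P|$ agrees with $h$ below degree $c$, and both vanish from degree $c$ on.
\end{proof}

\begin{Coro}
Every Fr\"oberg sequence $|n;d_1,\ldots,d_m|$ is induced from an almost reverse lexicographic ideal in $\max\{1,n\}$ variables, and so is unimodal at each tail.
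\end{Coro}

\begin{proof}
Since $|0;d_1,\ldots,d_m|=|1;d_1,\ldots,d_m,1|$, we may assume $n\ge1$. The series $(1-z)^{-n}$ is induced from the zero ideal of $R$. Apply Proposition \ref{Prop:Step} with $s=d_1,\ldots,d_m$ in turn. The last assertion follows from Theorem \ref{Thm:Main}.
\end{proof}

\begin{Ex}
For five quadrics in four variables, $h=|4;2,2,2,2,2|=(1,4,5,0,\ldots)$. Its successive differences are $(1,3,1,0,\ldots)$, $(1,2,0,\ldots)$, $(1,1,0,\ldots)$ and $e$. Hence $t_2=5$ and $t_3=6$, and the ideal is
\[
   (x_1^2,\ x_1x_2,\ x_2^2,\ x_1x_3,\ x_2x_3,\ x_3^3,\ x_3^2x_4,\ x_1x_4^2,\ x_2x_4^2,\ x_3x_4^2,\ x_4^3).
\]
\end{Ex}

\end{document}
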